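\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\def\e{\epsilon}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\R{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\begin{document}
\title{Convergence and non-convergence of the dispersive regularization for the modified Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Li and Liu constructed global $N$-peakon solutions of the modified Camassa-Holm equation as subsequential limits of a doubly mollified system of ODEs, and proposed this limit as a selection principle. We show that, for positive amplitudes, the passage to a subsequence can be removed from their theorem if and only if $N\le3$. For every $N$ we derive a limiting system with a hidden memory variable, which determines the limit up to an explicit critical time. For three positive peakons we prove convergence for all times, all data and all mollifiers, and we prove the conjecture of Gao, Li and Liu on tangential splitting. For every $N\ge4$ the limit depends on the mollifier on an open set of data, and there are data for which a generic mollifier gives no limit at all.
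\end{abstract}

\section{Introduction}
This paper concerns collisions of peakons for the modified Camassa-Holm (mCH) equation
\begin{equation}\label{mCH}
m_t+[(u^2-u_x^2)m]_x=0,\qquad m=u-u_{xx},\qquad x\in\R,\ t>0,
\end{equation}
with initial data
\[
m(x,0)=\sum_{i=1}^Np_i\delta(x-c_i),\qquad c_1<\dots<c_N,\qquad p_i\ne0,\qquad M_0:=\sum_i|p_i|.
\]
Let $G(x)=\frac12e^{-|x|}$ and $X=(x_1,\dots,x_N)$. While $x_1<\dots<x_N$, the function $u=\sum_ip_iG(x-x_i(t))$ is a weak solution exactly when \cite{GLOQ,GLL}
\begin{equation}\label{free}
\dot x_i=v_i(X):=\frac16p_i^2+\frac12\sum_{j<i}p_ip_je^{x_j-x_i}+\frac12\sum_{j>i}p_ip_je^{x_i-x_j}+\sum_{j<i<n}p_jp_ne^{x_j-x_n}.
\end{equation}
We call \eqref{free} the \emph{free system}. Its trajectories can meet in finite time, and weak solutions are then no longer unique \cite{GL}.

Gao, Li and Liu \cite{GLL} proposed to select a continuation as follows. A \emph{mollifier} is an even function $0\le\rho\in\mathcal S(\R)$ of integral one. Put $\rho_\e=\e^{-1}\rho(\cdot/\e)$ and solve
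\begin{equation}\label{reg}
\dot x_i^\e=(\rho_\e*U_\e)(x_i^\e),\qquad U_\e=(u^\e)^2-(u^\e_x)^2,\qquad u^\e=\sum_jp_j(\rho_\e*G)(\cdot-x_j^\e),
\end{equation}
with $x_i^\e(0)=c_i$. They proved that the $x_i^\e$ stay strictly ordered, that $|\dot x_i^\e|\le\frac12M_0^2$, and that $X^\e$ converges locally uniformly along subsequences, each limit giving a global weak solution of \eqref{mCH} \cite[Theorems 2.1 and 3.1]{GLL}. For $N=2$ they identified the limit as the sticky solution of \cite{GL}. For $N=3$ they observed numerically that two merged peakons can split again, and conjectured that they do so tangentially \cite[Section 3.3]{GLL}. This leaves three questions.
\begin{description}
\item[(i)] Which law decides when merged peakons split?
\item[(ii)] Does the whole family $X^\e$ converge?
\item[(iii)] Is the limit independent of $\rho$?
\end{description}

For question (i), positions are not enough. Two peakons that coincide in the limit can be exponentially close in \eqref{reg}, and the exponent records their past. We therefore replace the gap $x_{i+1}-x_i$ by a real variable $z_i$. Its positive part is the gap and its negative part is proportional to that exponent. For any $N$ and amplitudes of any sign, the limits solve a differential inclusion for $(X,z)$ that does not involve $\rho$. The inclusion determines $X$ up to an explicit \emph{critical time} (Theorem \ref{thm:conv}). This proves the conjecture (Theorem \ref{thm:conj}). It also gives global convergence to the sticky solution for every $N$ when the amplitudes decrease fast enough (Corollary \ref{cor:sticky}).

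We then go beyond the critical time, for positive amplitudes.
\begin{itemize}
\item If $N\le3$, the answer to (ii) is yes for all data and all mollifiers, and the answer to (iii) is yes for almost all data (Theorem \ref{thm:three}).
\item If $N\ge4$, the answer to (iii) is no on a nonempty open set of data (Theorem \ref{thm:dep}).
\item If $N\ge4$, there are data for which the answer to (ii) is no for a dense $G_\delta$ set of mollifiers (Theorem \ref{thm:non}).
\end{itemize}
Thus \eqref{reg} is a selection principle for three positive peakons, and in general it is not one for four. We do not decide whether a particular mollifier, such as the Gaussian, gives convergence for all data when $N\ge4$. Amplitudes of mixed sign are treated only up to the critical time.

The closest later work that we know is by Gao \cite{Gao}. It concerns the conservative peakons of Chang and Szmigielski \cite{CS}, for which the term $p_i^2/6$ in \eqref{free} is absent. Gao shows that a regularization adapted to that system converges to the sticky solution when $N=3$.

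Several of our tools come from elsewhere. The factorization of $U_\e$ and the gap equation for $N=2$ are in \cite{GLL}. The first integral in Section \ref{sec:three} is the case $N=3$ of one found by Anco and Kraus \cite{AK}. The inclusion is of Filippov type, and we use the classical one-sided Lipschitz argument for uniqueness \cite{F}. The memory effect is an instance of the entry-exit relation of slow-fast systems; see \cite{DS}. Orbits that graze a discontinuity are known to be sensitive to the regularizing function \cite{BS,K}, and this sensitivity is behind Theorem \ref{thm:non}.

Section \ref{sec:limit} derives the limiting system and proves convergence up to the critical time. Section \ref{sec:three} treats three peakons. Section \ref{sec:four} contains the two counterexamples.

\section{A limiting system with memory}\label{sec:limit}
We write
\[
S_i=x_{i+1}-x_i,\qquad W_i=v_{i+1}-v_i,\qquad \kappa_i=\tfrac16(p_i^2-p_{i+1}^2),
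\]
with $S_0=S_N=\infty$. To a set $J=\{i,\dots,l\}$ of consecutive indices we attach
\[
P=\sum_{j\in J}p_j,\qquad A=\sum_{j<i}p_je^{x_j-x_i},\qquad B=\sum_{j>l}p_je^{x_l-x_j},\qquad D=B-A.
\]
Two identities follow directly from \eqref{free}. For $J=\{i,i+1\}$,
\begin{equation}\label{W}
W_i+\kappa_i=\tfrac12\big[B(p_{i+1}+p_ie^{-S_i})-A(p_i+p_{i+1}e^{-S_i})\big].
\end{equation}
If $x_i=\dots=x_l$, $Q_{i-1}=0$ and $Q_j=p_i+\dots+p_j$, then
\begin{equation}\label{mean}
p_jv_j=\int_{Q_{j-1}}^{Q_j}(A+M)(B+P-M)\,dM,\qquad j\in J.
\end{equation}

\subsection{Interaction of neighbouring peakons}
Let $Y,Y',Y''$ be independent random variables with density $\rho$ and distribution function $F$. Let $\Delta\in(0,\infty]$ be the diameter of the support of $\rho$. For $s>0$ put
\[
k(s)=\tfrac12\PP(|Y-Y'|<s),\qquad g(s)=\tfrac16\PP(\diam\{Y,Y',Y''\}<s),\qquad \varphi=1-\frac{3g}k,
\]
and $\bar k=\frac12-k$, $\bar g=\frac16-g$. Note that $k'=\rho*\rho$.

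\begin{lemma}\label{lem:kg}
$\mathrm{(i)}$ With $f=F(Y)$ and $h=F(Y\pm s)$,
\[
\E h=\tfrac12\pm k(s),\qquad \E[h(1-h)]=\bar g(s),\qquad \E[f+h-2fh]=\tfrac13+g(s).
\]

$\mathrm{(ii)}$ We have $0\le\varphi\le1$, $\inf_{(0,s_0]}\varphi>0$ for every $s_0<\Delta$, and
\begin{equation}\label{philow}
\varphi(s)\ge\inf_y\PP(|Y-y|\ge s)\ge1-2s\|\rho\|_\infty.
\end{equation}

$\mathrm{(iii)}$ $k(s)\ge c\min(s,1)$, $\ \bar g\le\bar k\le C/s$, and $k\varphi=3\bar g-\bar k\le2\bar k$.

$\mathrm{(iv)}$ $\bar k\le C\varphi$.
\end{lemma}
\begin{proof}
(i). Since $\rho$ is even, one sign suffices in each identity. The first is clear. For the second, use $\E[f(1-f)]=\frac16$ and then the symmetry $(Y,Y')\mapsto(-Y',-Y)$:
\begin{align*}
\tfrac16-\E[F(1-F)(Y+s)]&=\E[2F(Y')-1;\ Y<Y'<Y+s]\\
&=\E[F(Y')-F(Y);\ Y<Y'<Y+s]\\
&=\PP(Y<Y''<Y'<Y+s)=g(s).
\end{align*}
Integration by parts gives $2\E[F(Y)F(Y-s)]=1-\E[F(Y+s)^2]=\frac23-k-g$, and the third identity follows.

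(ii). By definition,
\[
\varphi(s)=\PP\big(\diam\{Y,Y',Y''\}\ge s\ \big|\ |Y-Y'|<s\big).
\]
This gives $0\le\varphi\le1$, and conditioning on $Y,Y'$ gives \eqref{philow}. If $s<\Delta$, there are two short intervals of positive mass at distance greater than $s$, so $\varphi(s)>0$. Finally, $\varphi$ is continuous and $\varphi(0+)=1$.

(iii). This follows from $k'(0)=\|\rho\|_2^2>0$, from (i), and from Markov's inequality.

(iv). Splitting according to the sign of $Y$, we see that all three distances are at least $s$ with probability
\[
6\E[F(Y-s)(1-F(Y+s))]\le12F(-s)\bar k.
\]
The diameter is at least $s$ with probability at least $2\bar k$. A union bound over the three pairs therefore gives $6k\varphi\ge(2-12F(-s))\bar k$. This proves (iv) for $s\ge s_0$, where $s_0<\Delta$ satisfies $F(-s_0)=\frac1{12}$. For $s\le s_0$ use (ii).
\end{proof}

\begin{lemma}\label{lem:pair}
Let $X$ solve \eqref{reg}. Let $J=\{i,\dots,l\}$ and suppose that $S_{i-1},S_l\ge d>0$. Then
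\begin{equation}\label{mom}
\sum_{j\in J}p_j(\dot x_j-v_j)=O(\e+x_l-x_i).
\end{equation}
If $l=i+1$, the right side can be replaced by $O(\e)$, and with $s=S_i/\e$,
\begin{equation}\label{gap}
\dot S_i=2k(s)\big[W_i+\kappa_i\varphi(s)+O(\e)\big].
\end{equation}
The constants depend on $M_0,d,\rho$. They, and those of Lemma \ref{lem:kg}(iii), are uniform for $\rho$ in bounded subsets of $\mathcal S(\R)$.
\end{lemma}
\begin{proof}
Since $U_\e=(u^\e-u_x^\e)(u^\e+u_x^\e)$ and $G\mp G'=e^{-|x|}1_{\pm x>0}$,
\begin{equation}\label{U}
U_\e(x)=\sum_{j,n}p_jp_n\,\E\big[e^{-|x_j+\e Y'-x_n-\e Y''|};\ x_j+\e Y'<x<x_n+\e Y''\big].
\end{equation}
Hence $U_\e=\sum_{j,n}p_jp_ne^{-|x_j-x_n|}F_j(1-F_n)+O(\e)$, where $F_j(x)=F((x-x_j)/\e)$. Let $\tilde U$ be the last sum with $F_j$ replaced by $1$ for $j<i$ and by $0$ for $j>l$. By Markov's inequality,
\begin{equation}\label{point}
|(U_\e-\tilde U)(x+\e y)|\le C\e(1+|y|),\qquad x\in[x_i,x_l],\ y\in\R.
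\end{equation}
Integrating against $\rho$ and $\rho'$, we find that $\mathcal R=\rho_\e*(U_\e-\tilde U)$ satisfies $|\mathcal R|\le C\e$ and $|\mathcal R'|\le C$ on $[x_i,x_l]$.

Put $M=\sum_{j\in J}p_jF_j$. Then $\tilde U=(A+M)(B+P-M)+O(x_l-x_i)$ and $\sum_{j\in J}p_j(\rho_\e*\tilde U)(x_j)=\int\tilde UM'\,dx$. With \eqref{mean} this gives \eqref{mom}.

Now let $l=i+1$, and write $p=p_i$, $q=p_{i+1}$, $r=e^{-S_i}$, $f=F_i$, $h=F_{i+1}$. Then
\begin{align*}
\tilde U={}&ABr+A[p(1-f)+qr(1-h)]+B[prf+qh]\\
&+p^2f(1-f)+q^2h(1-h)+pqr(f+h-2fh).
\end{align*}
Lemma \ref{lem:kg}(i) gives
\begin{align*}
\dot x_i&=v_i+q\big[\bar k(s)(B-Ar)+\bar g(s)(q-pr)\big]+\mathcal R(x_i),\\
\dot x_{i+1}&=v_{i+1}+p\big[\bar k(s)(A-Br)+\bar g(s)(p-qr)\big]+\mathcal R(x_{i+1}).
\end{align*}
Since $(1-r)\bar k(s)=O(\e)$, the sum in \eqref{mom} is $O(\e)$. Subtracting and using \eqref{W}, we obtain
\[
\dot S_i=W_i-2\bar k(W_i+\kappa_i)+6\kappa_i\bar g+O(\min(\e,S_i)).
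\]
By Lemma \ref{lem:kg}(iii), this is \eqref{gap}.
\end{proof}

For positive amplitudes we also use the following form of the lemma. Let $e_j$ be the coordinate vectors and $n_i=(p_ie_{i+1}-p_{i+1}e_i)/(p_i+p_{i+1})$. If all gaps other than $S_i$ are at least $d$, then
\begin{equation}\label{Gamma}
\dot X=v(X)+\Gamma_in_i+O(\e),\qquad \Gamma_i=2\kappa_ik(s)\varphi(s)-2\bar k(s)W_i=O(\bar k(s)).
\end{equation}

\subsection{The limiting system}
Define
\[
z_i^\e=\e\,\zeta(S_i^\e/\e),\qquad \zeta(s)=\int_1^s\frac{dr}{2k(r)}.
\]
When $S_{i\pm1}^\e\ge d$, equation \eqref{gap} becomes
\begin{equation}\label{z}
\dot z_i^\e=W_i(X^\e)+\kappa_i\varphi(S_i^\e/\e)+O(\e).
\end{equation}
The field $\rho_\e*U_\e$ is bounded and its derivative is $O(1/\e)$. Hence $|\dot S_i^\e|\le Ck(S_i^\e/\e)$ in every configuration, and the $z_i^\e$ are Lipschitz uniformly in $\e$. So every sequence $\e\to0$ has a subsequence along which $(X^\e,z^\e)$ converges locally uniformly. We call the resulting pair $(X,z)$ \emph{a limit}. A \emph{cluster} at time $t$ is a maximal set of indices with the same position.

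\begin{definition}
A Lipschitz pair $(X,z)$ solves the \emph{limiting system} if $S_i=\max(z_i,0)$ for $1\le i<N$ and the following hold for a.e.\ $t$.
\begin{description}
\item[(L1)] For each cluster $J$ and each $i\in J$, $\ P\dot x_i=\sum_{j\in J}p_jv_j(X)$.
\item[(L2)] If $S_{i-1},S_{i+1}>0$, then $\dot z_i=W_i(X)+\kappa_i\theta_i$, where $\theta_i=0$ if $z_i>0$, $\theta_i\in[0,1]$ if $z_i=0$, and $\theta_i=1$ if $z_i<0$.
\end{description}
\end{definition}
By \eqref{mean}, (L1) says that a cluster with $P\neq0$ moves like one peakon of amplitude $P$.

\begin{proposition}\label{prop:limit}
Every limit solves the limiting system. On a compact time interval where $z_i<0$, we have $S_i^\e\le e^{-c/\e}$ for small $\e$ in the subsequence.
\end{proposition}
\begin{proof}
We have $\zeta(s)/s\to1$ as $s\to\infty$, and $C\log s\le\zeta(s)\le0$ for $s\le1$. This gives $S_i=\max(z_i,0)$ and the last assertion. For (L2), take a weak-$*$ limit $\theta_i$ of $\varphi(S_i^\e/\e)$ in \eqref{z}, and use $\varphi(0+)=1$ and $\varphi(\infty)=0$.

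For (L1), let $X$ be differentiable at $t$ and let $J$ be a cluster at that time. Integrate \eqref{mom} over $[t,t+h]$, let $\e\to0$, divide by $h$, and let $h\to0$. We get $\sum_Jp_j\dot x_j=\sum_Jp_jv_j$. It remains to recall that two Lipschitz functions have the same derivative a.e.\ on the set where they agree.
\end{proof}

\begin{remark}
If $\{i,i+1\}$ is a cluster and $z_i<0$, then \eqref{W} and (L2) give $\dot z_i=\frac12PD$. So a pair that enters the region $z_i<0$ at time $t_a$, and meets no third peakon, cannot split before $\int_{t_a}^tD\,dt'$ returns to zero.
\end{remark}

The next lemma will be used for collisions with zero relative speed.

\begin{lemma}\label{lem:capture}
Let $\kappa_i<0$, and let $X^*$ be a configuration with $S_i=0$, $S_{i\pm1}>0$ and $W_i=0$. Suppose that $\varphi\ge c_0>0$ on $(0,s_0]$, and that
\[
t_\e\to t_0,\qquad X^\e(t_\e)\to X^*,\qquad S_i^\e(t_\e)\le\e s_0.
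\]
Then for small $\e$ we have $S_i^\e\le\e s_0$ and $\dot z_i^\e\le-c_0|\kappa_i|/3$ on $[t_\e,t_0+\delta]$. Here $\delta>0$ depends only on $c_0$, $X^*$ and the amplitudes. The mollifier may vary with $\e$ in a bounded subset of $\mathcal S(\R)$.
\end{lemma}
\begin{proof}
By the speed bound, we can choose $\delta$ so that on this interval $|W_i|\le c_0|\kappa_i|/2$ and $S^\e_{i\pm1}$ are bounded below. By \eqref{z}, the bound for $\dot z_i^\e$ holds whenever $S_i^\e\le\e s_0$. It makes $S_i^\e$ decrease, so this condition persists.
\end{proof}

\subsection{Convergence theorem}
\begin{definition}
A cluster $J=\{i,\dots,l\}$ with $l>i$ is \emph{stable} if its amplitudes are positive and $3D+P<2p_i$. A time is \emph{critical} for $(X,z)$ if at that time
\begin{description}
\item[(a)] some cluster of three or more peakons is not stable, or
\item[(b)] some cluster $\{i,i+1\}$ has $z_i=0$, $\kappa_i<0$ and $0\le W_i\le-\kappa_i$.
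\end{description}
We denote by $T_c\le\infty$ the infimum of the critical times.
\end{definition}
Stability is a discrete form of Oleinik's chord condition for shocks.

\begin{lemma}\label{lem:stable}
In a solution of the limiting system, a cluster that is stable at $t_0$ remains a stable cluster on some interval $[t_0,t_0+\delta]$.
\end{lemma}
\begin{proof}
Take $A,B$ at time $t_0$, and let $\bar v(a,b)$ be the mean of $(A+M)(B+P-M)$ over $a\le M\le b$. For $p_i\le Q<P$,
\begin{align*}
\bar v(0,Q)-\bar v(0,P)&=-\tfrac16(P-Q)(3D+P-2Q)>0,\\
\bar v(Q,P)-\bar v(0,P)&=\tfrac16Q(3D+P-2Q)<0.
\end{align*}
By (L1) and \eqref{mean}, for a.e.\ $t$ near $t_0$ with $x_l>x_i$, the first cluster inside $J$ is therefore faster than the last. So $x_l-x_i$ cannot become positive. Stability persists by continuity.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $N$ and the amplitudes $p_i\ne0$ be arbitrary. All solutions of the limiting system with $x_i(0)=c_i$ have the same $T_c>0$, and they have the same positions $X(t)$ for $t\le T_c$. If $T_c$ is finite, it is a critical time.

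Consequently, for every mollifier and every finite $T\le T_c$, the whole family $X^\e$ converges in $C([0,T])$, the family $u^\e$ converges in $C([0,T];H^1(\R))$, and the limit does not depend on the mollifier.
\end{theorem}
\begin{proof}
Call a cluster \emph{large} if it has at least three members. Take two solutions. Let $[0,t_0)$ be the largest interval on which neither has a critical time, their positions agree, and their $z_i$ agree for all gaps not inside a large cluster. Suppose that $t_0<\infty$. By continuity the agreement holds at $t_0$ too, so $t_0$ is critical for both or for neither. We assume that it is critical for neither and extend the interval.

By Lemma \ref{lem:stable}, no large cluster has split up to time $t_0$. We first note that no cluster $\{i,i+1\}$ at $t_0$ has $P=0$. Indeed, at the first zero of $S_i$ the pair would also be a cluster. Just before that time $\dot S_i=W_i=O(S_i)$ by \eqref{W}, which is impossible.

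For a short time after $t_0$, the clusters present at $t_0$ stay apart from one another, and the large ones stay stable. Condition (b) is closed, so no critical time occurs. For each cluster $J$ at $t_0$ let $y_J=P^{-1}\sum_Jp_jx_j$, and let $Z$ be the list of the $z_i$ for the clusters of two peakons. Then $X$ is a Lipschitz function of $(y,Z)$, and
\[
\dot y_J=P^{-1}\sum_{j\in J}p_jv_j(X),\qquad \dot z_i=W_i(X)+\kappa_i\theta_i.
\]
Mark the second solution with a tilde. We claim that $\kappa_i(\theta_i-\tilde\theta_i)(z_i-\tilde z_i)\le0$ just after $t_0$. For $\kappa_i\ge0$ this holds because $\theta_i$ is a nonincreasing graph of $z_i$. For $\kappa_i<0$ there are two cases, since (b) fails at $t_0$.
\begin{itemize}
\item If $z_i(t_0)<0$, or if $z_i(t_0)=0$ and $W_i<0$, then $z_i,\tilde z_i<0$ just after $t_0$.
\item If $z_i(t_0)=0$ and $W_i>-\kappa_i$, then $z_i,\tilde z_i>0$ just after $t_0$.
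\end{itemize}
In both cases $\theta_i=\tilde\theta_i$, which proves the claim. Gronwall's inequality for $|y-\tilde y|^2+|Z-\tilde Z|^2$ now extends the interval, a contradiction.

The convergence of $X^\e$ follows from compactness and Proposition \ref{prop:limit}. That of $u^\e$ follows because $\rho_\e*G\to G$ in $H^1$.
\end{proof}

\begin{corollary}\label{cor:sticky}
Suppose that all $p_i>0$ and that $p_i>p_{i+1}+3\sum_{j\ge i+2}p_j$ for $1\le i<N$. Then, for all initial positions and all mollifiers, $X^\e$ converges locally uniformly on $[0,\infty)$ to the sticky solution.
\end{corollary}
\begin{proof}
A cluster $\{i,\dots,l\}$ with $l>i$ has $3D+P\le3\sum_{j>l}p_j+P<2p_i$. By Lemma \ref{lem:stable} clusters never split, and by (L1) each moves as one peakon.
\end{proof}

\section{Three peakon solutions}\label{sec:three}
In this section $N=3$ and all $p_i>0$. Write $S=(S_1,S_2)$. Then
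\[
W_1=-\kappa_1+\tfrac12p_3e^{-S_2}(p_2+p_1e^{-S_1}),\qquad W_2=-\kappa_2-\tfrac12p_1e^{-S_1}(p_2+p_3e^{-S_2}).
\]
Thus $(W_1,W_2)=(-\partial_2H,\partial_1H)$, where
\[
H=\tfrac12\big(p_1p_2e^{-S_1}+p_2p_3e^{-S_2}+p_1p_3e^{-S_1-S_2}\big)+\kappa_1S_2-\kappa_2S_1
\]
has a positive definite Hessian. By (L1), $\sum p_i\dot x_i=\sum p_iv_i$ depends only on $S$. So a limit $X$ is determined by its gaps.

When $p_1>p_2$, respectively $p_3>p_2$, the function $H$ attains its minimum on the line $S_1=0$, respectively $S_2=0$, at
\[
S^{\rm I}=\Big(0,\log\frac{3p_3}{p_1-p_2}\Big),\qquad S^{\rm II}=\Big(\log\frac{3p_1}{p_3-p_2},0\Big).
\]
These are the only points where the free flow is tangent to those lines. Along the free flow,
\begin{equation}\label{fold}
\begin{aligned}
&\text{at }S^{\rm I}:&&W_1=0,\quad W_2=\tfrac16\big(p_3^2-(p_1+p_2)^2\big),\quad \ddot S_1=-\kappa_1W_2,\\
&\text{at }S^{\rm II}:&&W_2=0,\quad W_1=\tfrac16\big((p_2+p_3)^2-p_1^2\big),\quad \ddot S_2=-\kappa_2W_1.
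\end{aligned}
\end{equation}

\subsection{Tangential splitting}
The following theorem proves the conjecture in \cite[Section 3.3]{GLL}, together with the splitting time predicted there.

\begin{theorem}\label{thm:conj}
Let $p_1>p_2$ and $p_1+p_2>p_3$. Suppose that the first collision is between $x_1$ and $x_2$, at a time $T_*$ with $S_2(T_*)>S_2^{\rm I}>0$. Put
\[
T_1=T_*+\frac{6\,(S_2(T_*)-S_2^{\rm I})}{(p_1+p_2)^2-p_3^2}.
\]
Then $T_c>T_1$. For every mollifier, the limit has $x_1=x_2$ on $[T_*,T_1]$, solves \eqref{free} just after $T_1$, and satisfies
\[
x_2-x_1=\tfrac1{72}(p_1^2-p_2^2)\big((p_1+p_2)^2-p_3^2\big)(t-T_1)^2+O((t-T_1)^3),\qquad t\downarrow T_1.
\]
\end{theorem}
\begin{proof}
Let the first two peakons move together on $[T_*,T_1]$. Then $S_2$ decreases linearly to $S^{\rm I}_2$ and $-\kappa_1<W_1\le0$. So (L2) holds with $z_1=0$ and $\theta_1=-W_1/\kappa_1$. After $T_1$ follow the free flow, for which \eqref{fold} gives the stated expansion. This is a solution of the limiting system without critical times until some time beyond $T_1$. By the uniqueness proved in Theorem \ref{thm:conv}, it is the limit.
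\end{proof}

\subsection{Grazing collisions and global convergence}
We first find out what can happen at $T_c$.

\begin{lemma}\label{lem:levels}
If $p_1,p_3>p_2$ and $|p_1-p_3|<p_2$, then $H(S^{\rm I})-H(S^{\rm II})$ has the sign of $p_1-p_3$.
\end{lemma}
\begin{proof}
By homogeneity take $p_2=1$. Then $6H(S^{\rm I})=h(p_1,p_3)$ and $6H(S^{\rm II})=h(p_3,p_1)$, where
\[
h(a,b)=3a+(a^2-1)\Big(1+\log\frac{3b}{a-1}\Big).
\]
On the segment joining $(p_1,p_3)$ to $(p_3,p_1)$ we have $0<a-1<b$. Hence
\[
h_a-h_b=2+a+2a\log\frac{3b}{a-1}-\frac{a^2-1}b>1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:crit}
Let $(X,z)$ solve the limiting system, and let $T_0\le\infty$ be the first time with $S=(0,0)$.

$\mathrm{(i)}$ If $z_2(t)<0$ and $t<T_0$, then $z_2<0$ on $[t,T_0)$.

$\mathrm{(ii)}$ If $T_0<\infty$, then $p_1>p_2+p_3$, and the three peakons form a stable cluster for all $t\ge T_0$.

$\mathrm{(iii)}$ If $T_c<\infty$, then $p_3>p_2$, $p_1<p_2+p_3$, $S(T_c)=S^{\rm II}\ne(0,0)$, and $S_2>0$ on $[0,T_c)$. If moreover $S_1$ vanishes before $T_c$, then $p_1=p_3$.
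\end{lemma}
\begin{proof}
We have $W_1+\kappa_1>0>W_2+\kappa_2$. By (L2), this gives (i) and also $z_1\ge0$ on $[0,T_0)$. It follows that
\begin{equation}\label{contact}
t<T_0,\quad S_1(t)=0\quad\Longrightarrow\quad W_1\le0,\quad\kappa_1>0.
\end{equation}
Indeed, $W_1>0$ would give $\dot z_1>0$ near $t$, and so $z_1<0$ just before $t$.

(ii). Suppose that $p_1\le p_2+p_3$. Then $W_1(0,0)=\frac16(p_1+p_2)(3p_3+p_2-p_1)>0$, so $S_1>0$ just before $T_0$ by \eqref{contact}. There (L1) shows that $Q=S_1+\frac{p_3}{p_2+p_3}S_2$ satisfies
\[
\dot Q=W_1+\tfrac{p_3}{p_2+p_3}W_2=\tfrac16\big((p_2+p_3)^2-p_1^2\big)+O(Q)\ge-CQ.
\]
So $Q$ cannot reach zero, a contradiction. Thus $p_1>p_2+p_3$, which is stability with $D=0$. Now apply Lemma \ref{lem:stable}.

(iii). By (ii) and \eqref{contact}, $T_c<T_0$ and condition (b) holds for the pair $\{2,3\}$. So $\kappa_2<0$, $z_2(T_c)=0$ and $W_2\ge0$ at $T_c$. An earlier zero of $z_2$ is not critical, so it has $W_2<0$. Then $z_2$ becomes negative and stays negative by (i), which is impossible. Hence $S_2>0$ on $[0,T_c)$, and $S(T_c)$ is reached by the free flow from $S_2>0$. This forces $W_2=0$, that is, $S(T_c)=S^{\rm II}$. This point is not an equilibrium and $\ddot S_2\ge0$ there, so $p_1<p_2+p_3$ by \eqref{fold}.

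If $S_1$ vanishes before $T_c$, consider its last zero. The free flow leaves it into $S_1>0$. By \eqref{contact} and the same reasoning, this point is $S^{\rm I}$, and $p_1>p_2$, $p_3<p_1+p_2$. Since $H(S^{\rm I})=H(S^{\rm II})$, Lemma \ref{lem:levels} gives $p_1=p_3$.
\end{proof}

At $S^{\rm II}$ the limiting system has several continuations. To see which one is chosen, we must study \eqref{reg} to order $\e$.

\begin{lemma}\label{lem:graze}
Suppose that $T_c<\infty$ and $S_1>0$ on $[0,T_c]$. Let $\hat S$ be the free solution with the same data. For each mollifier, one of the following holds.
\begin{description}
\item[(A)] Every limit has $x_2=x_3$ for all $t\ge T_c$.
\item[(B)] $S^\e\to\hat S$ on every interval $[0,T]$ on which $\hat S_1>0$.
\end{description}
\end{lemma}
\begin{proof}
Put $\omega=W_1(S^{\rm II})>0$, so that $\nabla H(S^{\rm II})=(0,-\omega)$. Note that $H(S(0))=H(S^{\rm II})$.

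If $\Delta<\infty$, define
\[
\alpha_\e=\E[e^{\e(Y'-Y'')};Y<Y''],\quad \beta_\e=\E[e^{\e(Y'-Y'')};Y'<Y<Y''],\quad \gamma_\e=\E e^{\e(Y'-Y'')}.
\]
By \eqref{U}, in the region $S_1,S_2\ge\Delta\e$ system \eqref{reg} is exactly \eqref{free} with the coefficients $\frac16,\frac12,1$ replaced by $\beta_\e,\alpha_\e,\gamma_\e$. The gaps then follow the Hamiltonian flow of
\[
H^\e=\alpha_\e p_2(p_1e^{-S_1}+p_3e^{-S_2})+(\gamma_\e-\alpha_\e)p_1p_3e^{-S_1-S_2}+6\beta_\e(\kappa_1S_2-\kappa_2S_1).
\]
This function is smooth in $\e$ and $H^0=H$. Define $s^\sharp\in\R$ by
\[
H^\e(S^{\rm II})-H^\e(S(0))=\omega s^\sharp\e+O(\e^2).
\]

\textbf{Case 1: $\Delta<\infty$ and $s^\sharp\ge\Delta$.} Let $\hat S^\e$ be the orbit of $H^\e$ from $S(0)$. Uniform convexity on bounded sets gives
\[
H^\e(S(0))=H^\e(\hat S^\e)\ge H^\e(S^{\rm II})-\omega\hat S_2^\e-C\e^2.
\]
Hence $\hat S_2^\e\ge\Delta\e-C\e^2$ on $[0,T]$. By \eqref{U}, when $S_1\ge\Delta\e$ the true field differs from the Hamiltonian one by $O(\bar k(S_2/\e))$. Also $\bar k(\Delta-h)\le\PP(Y>\frac\Delta2-h)^2=O(h^4)$. So the two fields differ by $O(\e^4)$ as long as $|S^\e-\hat S^\e|\le\e^2$. Gronwall's inequality gives $S^\e-\hat S^\e=O(\e^4)$ on $[0,T]$, and (B) holds.

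\textbf{Case 2: $\Delta=\infty$, or $\Delta<\infty$ and $s^\sharp<\Delta$.} Consider a sequence $\e\to0$ that gives a limit. It suffices to find, along a subsequence, times tending to $T_c$ at which $S_2^\e/\e$ is bounded by a number less than $\Delta$. Then Lemma \ref{lem:capture} gives $z_2<0$ just after $T_c$. Since $T_0=\infty$ by Lemma \ref{lem:crit}, part (i) of that lemma gives (A).

By (L1), $\dot S_1$ is close to $\omega$ near $T_c$. So there are $t_\e\to T_c$ with $S_1^\e(t_\e)=S_1^{\rm II}$. Fix $s_0\in(0,\Delta)$. We may assume that $S_2^\e\ge\e s_0$ on $[0,t_\e]$, because times at which this fails tend to $T_c$. By \eqref{Gamma},
\[
\frac d{dt}H(S^\e)=-\Gamma_2\Big(W_1+\frac{p_3}{p_2+p_3}W_2\Big)+O(\e).
\]
Near $S^{\rm II}$ the bracket is positive. There $\Gamma_2\le0$ as well, because $\kappa_2<0$, $k\ge k(s_0)$, $\bar k\le C\varphi$ and $W_2$ is small. On the rest of the orbit $\Gamma_2=O(\e)$. Hence $\frac d{dt}H(S^\e)\ge-C\e$ on $[0,t_\e]$, and
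\[
(\omega+o(1))S_2^\e(t_\e)=H(S^{\rm II})-H(S^\e(t_\e))\le C\e.
\]
This finishes the proof when $\Delta=\infty$.

When $\Delta<\infty$ we also have $\frac d{dt}H^\e(S^\e)\ge-C\e$. This derivative vanishes unless $S_2^\e<\Delta\e$, which happens on a subset of $[0,t_\e]$ of measure $o(1)$. Therefore
\[
(\omega+o(1))S_2^\e(t_\e)=H^\e(S^{\rm II})-H^\e(S^\e(t_\e))\le\omega s^\sharp\e+o(\e),
\]
and $\limsup S_2^\e(t_\e)/\e\le s^\sharp<\Delta$.
\end{proof}

\begin{theorem}\label{thm:three}
Let $N\le3$ and $p_i>0$. For all initial positions, every mollifier and every $T>0$, the whole family $X^\e$ converges in $C([0,T])$, and $u^\e$ converges in $C([0,T];H^1(\R))$. For Lebesgue almost all data $(p,c)$, the limit does not depend on the mollifier.
\end{theorem}
\begin{proof}
If $T_c=\infty$, Theorem \ref{thm:conv} applies. This covers $N\le2$, since two peakons collide only if $\kappa_1>0$. For $N=3$, Lemma \ref{lem:crit} shows that $T_c<\infty$ requires $p_1=p_3$ or $H(S(0))=H(S^{\rm II})$, and such data form a null set. It remains to prove convergence when $T_c<\infty$.

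\textbf{Case 1: $p_1\ne p_3$.} By Lemma \ref{lem:crit}, Lemma \ref{lem:graze} applies. In case (A) the motion after $T_c$ is that of two peakons, and it is determined. In case (B) every limit equals $\hat S$ up to the first zero $t_1\le\infty$ of $\hat S_1$. Suppose that $t_1<\infty$. Then $\hat S_2(t_1)>0$, because the level curve meets $S_2=0$ only at $S^{\rm II}$. Restart the limiting system just before $t_1$. Now $S_1$ vanishes before $S_2$ does, so by Lemma \ref{lem:crit}(iii) there is no further critical time. By Theorem \ref{thm:conv}, all limits agree.

\textbf{Case 2: $p_1=p_3$.} Solve \eqref{reg} for all $t\in\R$. The gap equations are invariant under
\begin{equation}\label{rev}
(S_1,S_2)(t)\longmapsto(S_2,S_1)(-t).
\end{equation}
Let $\tau_+\le\infty$ be the first positive time at which a limit lies on the diagonal $S_1=S_2$. The origin is never reached, by Lemma \ref{lem:crit}(ii). At other points of the diagonal the motion is free, and $W_1=-W_2\ne0$ because an equilibrium is not reached in finite time. So every crossing is transversal.

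Before $\tau_+$ the limit stays on one side of the diagonal, so it meets at most one axis. Hence either there is no critical time up to $\tau_+$, or Lemma \ref{lem:graze} applies. In both cases all limits have the same $\tau_+$ and agree up to it. If $\tau_+$ is finite, $S^\e$ lies on the diagonal at some times $\tau_+^\e\to\tau_+$.

Apply the same argument to the data $(S_2(0),S_1(0))$ and use \eqref{rev}. This gives $\tau_-\in[-\infty,0)$ with the corresponding properties for negative times. For each finite $\tau_\pm$, uniqueness for \eqref{reg} gives
\[
(S_1^\e,S_2^\e)(\tau_\pm^\e+t)=(S_2^\e,S_1^\e)(\tau_\pm^\e-t),\qquad t\in\R.
\]
The $S^\e$ are uniformly Lipschitz, so repeated reflection extends the convergence from $(\tau_-,\tau_+)$ to $\R$.
\end{proof}

\section{Four or more peakons}\label{sec:four}
We now show that each kind of critical time is a real obstruction. Kind (a) leads to dependence on the mollifier, and kind (b) to non-convergence.

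Both examples start from the free system with amplitudes $(2,1,2)$. The level curve of $H$ through $S^{\rm I}=(0,\log6)$ is closed and strictly convex, and it touches the axes only at $S^{\rm I}$ and $S^{\rm II}=(\log6,0)$. We call it the \emph{symmetric orbit}, and denote by $T_s$ the time it takes from $S^{\rm I}$ to $S^{\rm II}$. By \eqref{fold},
\begin{equation}\label{sym}
\nabla H(S^{\rm I})=(-\tfrac56,0),\qquad \nabla H(S^{\rm II})=(0,-\tfrac56),\qquad \ddot S_1|_{S^{\rm I}}=\ddot S_2|_{S^{\rm II}}=\tfrac5{12}.
\end{equation}
With positive amplitudes and ordered positions, $u$ determines $X$. So different limits $X$ give different weak solutions.

\subsection{Dependence on the mollifier}
Let $\rho^{(1)}$ be the standard Gaussian, or any compactly supported mollifier that is nonincreasing on $[0,\infty)$. Let $\rho^{(2)}$ be the mollifier proportional to $\exp(-(1+y^2)^{1/4})$.

\begin{theorem}\label{thm:dep}
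For every $N\ge4$ there is a nonempty open set of data $(p,c)$, with positive amplitudes, for which no subsequential limit of $X^\e$ for $\rho^{(1)}$ is a subsequential limit of $X^\e$ for $\rho^{(2)}$.
\end{theorem}

The reason is that the memory of the pair $\{2,3\}$ changes at a rate that depends on $\rho$ while $x_1$ travels with it. In this subsection $P,B,D$ refer to $J=\{2,3\}$, and $p=p_1$. We take $(p,P)$ close to $(2,1)$. Define
\[
I(s)=\int\rho(y)^2(1-F(y+s))\,dy,\qquad \mathcal E=\frac p{2k'(0)}\big[Bk'(s)-(p-P)g'(s)+2PI(s)\big].
\]

\begin{lemma}\label{lem:rate}
$\mathrm{(i)}$ On a compact time interval where a limit has $S_1=0$, $z_2<0$ and $S_3>0$, we have, uniformly and with $s=S_1^\e/\e$,
\[
\dot z_2^\e=\tfrac12P(B-p)+\mathcal E+o(1).
\]

$\mathrm{(ii)}$ For each of the two mollifiers there is $s_*\in(0,\Delta)$ such that, for $s\ge s_*$ and $0\le B\le\frac12(p-P)$,
\[
\mathcal E\le0\quad\text{for }\rho^{(1)},\qquad c\,\varphi(s)\le\mathcal E\le\tfrac12\quad\text{for }\rho^{(2)},
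\]
with $c>0$.
\end{lemma}
\begin{proof}
(i). The gap $S_2^\e$ is exponentially small. By the mean value theorem,
\[
2k'(0)\dot z_2^\e=\e(\rho_\e*U_\e)'(x)+o(1)
\]
for some $x\in[x_2^\e,x_3^\e]$. We have $U_\e'=2u^\e_x\sum_jp_j\rho_\e(\cdot-x_j^\e)$ and $2(\rho_\e*G')(\e y)=1-2F(y)+O(\e(1+|y|))$. So the right side equals
\[
\int\rho(y)\big[p\rho(y+s)+P\rho(y)\big]\big[B+p(1-2F(y+s))+P(1-2F(y))\big]dy+o(1).
\]
By Lemma \ref{lem:kg}(i) and the substitution $y\mapsto-y-s$,
\begin{equation}\label{gprime}
g'(s)=\int\rho(y)\rho(y+s)(2F(y+s)-1)\,dy=\int\rho(y)\rho(y+s)(1-2F(y))\,dy.
\end{equation}
Also $\int\rho^2(1-2F)=0$. Expanding the product gives (i).

(ii). For $\rho^{(1)}$ it suffices to show that $g'/k'\to1$ and $I/k'\to0$ as $s\uparrow\Delta$, since $\mathcal E=0$ for $s\ge\Delta$. For the Gaussian, $\rho(y)\rho(y+s)/k'(s)$ is a normal density with mean $-s/2$ and fixed variance, so $g'/k'\to1$ by \eqref{gprime}. Moreover $k'(s)=ce^{-s^2/4}$ and $I(s)\le Ce^{-s^2/3}$. In the compactly supported case only $y\in[-\frac\Delta2,\frac\Delta2-s]$ contributes. There $1-F(y+s)\le(\Delta-s)\rho(y+s)$ for $s$ close to $\Delta$, which gives both limits.

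For $\rho=\rho^{(2)}$, the density is comparable to $e^{-\sqrt{|y|}}$. Hence $\rho(s)=o(1-F(s))$. Since $\sqrt s-\sqrt{s-y}\le\frac12\sqrt y$ for $0\le y\le s/2$, we also have
\[
|g'(s)|\le k'(s)=2\int_{-\infty}^{s/2}\rho(y)\rho(s-y)\,dy\le C\rho(s).
\]
Integration gives $\bar k\le C(1-F)$. Restricting $I$ to $y\le0$ gives $I\ge\frac12k'(0)(1-F)$. So $\mathcal E\ge c'\bar k\ge c\varphi$ for large $s$. Finally, $\mathcal E\to0$ as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dep}]
Let $\theta_*>0$ be the smaller of the two values $\varphi(s_*)$. Let $C_L$ be a Lipschitz constant of $z_2^\e$ for both mollifiers when $M_0\le N+2$. The \emph{reduced system} is the one in which the pair $\{2,3\}$ is replaced by one peakon of amplitude $P$. In it, the first gap has the coefficient $\kappa=\frac16(p^2-P^2)>0$. By \eqref{W}, its free velocity at $S_1=0$ is $-\kappa\theta$, where $\theta=1-3B/(p-P)$.

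\textbf{Step 1: the data.} We find data with $p_2<p_3$, times $0<t_a<t_b<t_e<t_f$ and a motion $\bar X$ with these properties.
\begin{enumerate}
\item On $[0,t_a]$ the motion is free. The first collision is between $x_2$ and $x_3$, at $t_a$, with $W_2<0$.
\item On $[t_a,t_b]$ it follows the reduced free system, with $D<0$. The next collision is between $x_1$ and the pair, at $t_b$.
\item On $[t_b,t_e]$ the first three peakons move together and no other collision occurs. There $\dot\theta<0$, $\theta(t_b)<\theta_*$ and $\theta(t_e)=0$.
\item On $(t_e,t_f]$ it follows the reduced free system without collisions, and $\ddot S_1(t_e+)>0$.
\item $\frac12P\int_{t_e}^{t_f}D\,dt>C_L(t_e-t_a)$.
\end{enumerate}
First let $N=4$, with amplitudes $(2,\frac25,\frac35,b)$, so that $D=be^{-S_3}-2e^{-S_1}$. Start the reduced free system at $S^{\rm I}$ at time $t_e$. For $b=2$ this is the symmetric orbit. By \eqref{rev}, $D$ has integral zero over $[t_e,t_e+T_s]$, and $D=\frac53$ at the right endpoint. So $\int_{t_e}^{t_f}D\,dt>0$ for some $t_f$ slightly larger than $t_e+T_s$. Fix $b$ slightly larger than $2$. The integral stays positive, and by Lemma \ref{lem:levels} the orbit now misses $S_3=0$. This gives property 4.

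Now go backwards from $t_e$ for three short time intervals. On the first keep the three peakons together, on the second use the reduced free system, and on the third use the free system. Since $3>b$, we have $\dot\theta<0$ on the first interval, so $S_1>0$ on the second. Near $t_e$ we have $D\approx-\frac53$, so $W_2=\frac12PD-\kappa_2<0$ at $t_a$, and $S_2>0$ on the third. Properties 1, 2, 3 and 5 hold if the intervals are short enough. Translate time so that the motion starts at $0$.

Each of $t_a,t_b,t_e$ is a simple zero of a smooth function along a smooth flow, and $\ddot S_1(t_e+)>0$. So the properties survive adding $N-4$ peakons of amplitude $1$, far to the right and far from one another. For the same reason they hold on an open set of data.

\textbf{Step 2: the memory at $t_e$.} Take a limit for either mollifier. By (L2), $\dot z_2=\frac12PD<0$ on $(t_a,t_b)$. So $z_2(t_b)<0$, with the same value for both mollifiers. On $[t_b,t_e)$ the cluster $\{1,2,3\}$ is stable, because $\theta>0$. Hence $X=\bar X$ on $[0,t_e]$.

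While $z_2<0$, moving $x_3^\e$ to $x_2^\e$ changes $U_\e$ by an exponentially small amount. So \eqref{point}, and with it Lemma \ref{lem:pair} and Proposition \ref{prop:limit}, hold for the reduced system. In particular, let $t\le t_e$ and suppose that $z_2<0$ on $[t_b,t]$. For times in $[t_b-o(1),t]$ we then have
\begin{equation}\label{slide}
\dot z_1^\e=\kappa\big(\varphi(s)-\theta\big)+o(1),\qquad s=S_1^\e/\e.
\end{equation}
The right side is positive at $s=s_*$, so $s$ stays above $s_*$. Lemma \ref{lem:rate} now shows that $z_2$ decreases on $[t_b,t]$. By continuity, $z_2<0$ on all of $[t_b,t_e]$.

On this interval $z_1=0$, since $S_1=0$ and $s\ge s_*$. Integrating \eqref{slide} gives $\int_{t_b}^{t_e}\varphi(s)\,dt\to\int_{t_b}^{t_e}\theta\,dt>0$. By Lemma \ref{lem:rate}, limits for the two mollifiers satisfy
\begin{equation}\label{mem}
-C_L(t_e-t_a)\le z_2^{(1)}(t_e)<z_2^{(2)}(t_e)<0.
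\end{equation}

\textbf{Step 3: the splitting.} As long as $z_2^{(1)}<0$, the first limit solves the reduced limiting system. So does $\bar X$, which has no critical time for that system. By the uniqueness in Theorem \ref{thm:conv} they agree, and $\dot z_2^{(1)}=W_2+\kappa_2=\frac12PD$ after $t_e$. By property 5 and \eqref{mem}, $z_2^{(1)}$ first returns to zero at some $t'\in(t_e,t_f)$.

Suppose that $X^{(2)}=X^{(1)}$ on $[0,t']$. Since $\kappa_2<0$, (L2) gives $\dot z_2^{(2)}\ge W_2+\kappa_2=\dot z_2^{(1)}$ on $(t_e,t')$. By \eqref{mem}, $S_2^{(2)}(t')>0=S_2^{(1)}(t')$, a contradiction.
\end{proof}

\subsection{Non-convergence}
The set $\mathfrak M$ of mollifiers is closed in $\mathcal S(\R)$, so it is a complete metric space. Compactly supported mollifiers are dense in it.

\begin{theorem}\label{thm:non}
For every $N\ge4$ there are positive amplitudes, initial positions and a time $T'>0$ such that, for all $\rho$ in a dense $G_\delta$ subset of $\mathfrak M$, $X^\e(T')$ has no limit as $\e\to0$. For these mollifiers, $u^\e$ has at least two different subsequential limits.
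\end{theorem}

We use an orbit with two grazing collisions. At the first, the tail of $\rho$ pushes two peakons apart. At the second it pulls two peakons together, and the earlier push works against their capture. Which effect wins depends on the weight of the tail.

In this subsection the peakons are numbered $0,\dots,N-1$. Consider a solution $\bar X$ of \eqref{free} on $[0,T]$, with positive amplitudes and $\kappa_1>0>\kappa_2$. We call it \emph{doubly grazing} if all its gaps are positive except that
\[
\bar S_1(t_1)=\bar S_2(t_2)=0,\qquad 0<t_1<t_2<T,\qquad a_i:=\ddot{\bar S}_i(t_i)>0.
\]
Put $\beta_i=|\kappa_i|/\sqrt{a_i}$. Let $\Phi(t,t')$ be the fundamental matrix of \eqref{free} linearized along $\bar X$, and put
\[
\lambda=(e_3-e_2)\cdot\Phi(t_2,t_1)n_1.
\]

\begin{lemma}\label{lem:orbit}
There are doubly grazing solutions with $(\lambda,\beta_2/\beta_1)$ arbitrarily close to $(1,\sqrt2)$.
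\end{lemma}
\begin{proof}
Take the amplitudes $(K,2,1,b,1,\dots,1)$, with $K$ large and $b$ near $2$, and put $A=Ke^{x_0-x_1}$. We place $t_2$ at $0$ and translate time at the end. At time $0$ prescribe $S_2=0$, $A=5K^{-2}$ and $S_j=K$ for $j\ge3$, and choose $S_1$ so that $W_2=0$. Solve \eqref{free} backwards on $[-T_s-\delta,0]$, with $\delta$ small and without regard to the order of the peakons.

We have $\dot A=(K^2/6+O(1))A$, so $A\le5K^{-2}e^{K^2t/7}$. Also $S_j\ge K-C$ for $j\ge3$. All interaction terms that involve peakon $0$ or a peakon $j\ge4$ are therefore $O(K^{-2})$, and so are their derivatives in $X$. Hence, as $K\to\infty$, the gaps $(S_1,S_2)$ converge to the orbit through $S^{\rm II}$ for the amplitudes $(2,1,b)$, uniformly in $b$. The linearized flow converges as well.

By Lemma \ref{lem:levels}, the minimum of $S_1$ on that orbit is positive for $b<2$ and negative for $b>2$. It is attained near $t=-T_s$. By the intermediate value theorem there is $b=b(K)\to2$ for which the minimum of $S_1$ on $[-T_s-\delta,-T_s+\delta]$ is zero. Let $t_1$ be the time of this minimum.

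The second derivatives of $S_1,S_2$ converge too, apart from the terms that contain $\dot A$. These tend to zero away from $t=0$, so $a_1\to\frac5{12}$ by \eqref{sym}. The extra term in $\ddot S_2$ is
\[
-\tfrac12\dot A\,e^{-S_1}(1+be^{-S_2}),\qquad\text{where }0\le\dot A\le\tfrac56+o(1),\quad \dot A(0)\to\tfrac56.
\]
Thus $a_2\to\frac5{12}-\frac5{24}=\frac5{24}$, and $\ddot S_2>0$ on a fixed interval to the left of $0$. So the gaps have no other zeros, and we can extend the solution slightly beyond $0$ with $S_2>0$. Since $|\kappa_2|\to\kappa_1=\frac12$, we get $\beta_2/\beta_1\to\sqrt2$.

Finally, along the symmetric orbit the scalar product of $\nabla H$ with a solution of the linearized gap equations is constant. The vector $n_1$ changes $S_1$ by $1$, so \eqref{sym} gives $\lambda\to1$.
\end{proof}

Put $\mathcal N(\tau)=\int_{-\infty}^\tau e^{-r^2/2}dr$ and, for $b>0$,
\[
\Psi(b)=\max_\tau\big(e^{-\tau^2/2}+b\,\mathcal N(\tau)\big)=e^{-b^2/2}+b\,\mathcal N(b).
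\]
Then $\Psi(\sqrt2b)=1+\sqrt\pi\,b+O(b^2)$ as $b\to0$, and $\Psi(\sqrt2b)\sim2\sqrt\pi\,b$ as $b\to\infty$. So $1+\sqrt{2\pi}\,b-\Psi(\sqrt2b)$ takes both signs. By Lemma \ref{lem:orbit}, we can fix a doubly grazing solution for which
\[
\Theta(\mu):=(1+\sqrt{2\pi}\,\mu\beta_1)^\lambda-\Psi(\mu\beta_2),\qquad\mu>0,
\]
takes both signs. We use its amplitudes and the initial positions $\bar X(0)$. Put $T'=\min(T,t_2+\delta)$, where $\delta$ is given by Lemma \ref{lem:capture} for $i=2$, $X^*=\bar X(t_2)$ and $c_0=\frac12$. Then $\bar S_2(T')>0$.

\begin{proposition}\label{prop:tail}
Let $\rho_0$ be a compactly supported mollifier and let $\mu>0$. For small $\e$ put
\[
R=\log\frac1\e,\qquad L=\e R,\qquad w=\mu\sqrt L,\qquad \rho^{[\e]}=(1-w)\rho_0+w\,\rho_0*\big(R^{-1}G(\cdot/R)\big).
\]
Then $\rho^{[\e]}\to\rho_0$ in $\mathfrak M$. If $X^\e$ solves \eqref{reg} with $\rho=\rho^{[\e]}$, then
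\[
\lim_{\e\to0}S_2^\e(T')=\begin{cases}\bar S_2(T')&\text{if }\Theta(\mu)>0,\\0&\text{if }\Theta(\mu)<0.\end{cases}
\]
\end{proposition}
\begin{proof}
The first assertion holds because $wR^n\to0$ for every $n$. In particular, the constants in Lemma \ref{lem:pair} are uniform in $\e$.

\textbf{Step 1: the tail.} We can write $Y=Y_0+\chi RZ$ with independent variables, where $Y_0$ has density $\rho_0$, $Z$ has density $G$, and $\chi\in\{0,1\}$ equals $1$ with probability $w$. We do the same for $Y'$ and $Y''$. Let $\Delta_0$ be the diameter of the support of $\rho_0$. By Lemma \ref{lem:kg}(i),
\[
\bar k(s)=\PP(Y+s<Y'),\qquad \bar g(s)=\PP(Y'<Y+s<Y'').
\]
For $s\ge\Delta_0$, both events require at least one of $\chi,\chi',\chi''$ to equal $1$. Since $\E e^{|Z|/2}<\infty$,
\begin{equation}\label{t1}
\bar k(s)\le Cwe^{-s/(2R)},\qquad s\ge\Delta_0.
\end{equation}
Now let $s=R\sigma$. Two of the $\chi$'s equal $1$ with probability $O(w^2)$. The cases $\chi=1$ and $\chi'=1$ each contribute $\frac w2e^{-\sigma}+o(w)$ to $\bar k$. To $\bar g$, the case $\chi''=1$ contributes $\frac w2e^{-\sigma}+o(w)$, the case $\chi=1$ contributes $O(w/R)$, and the case $\chi'=1$ contributes nothing. Hence, locally uniformly in $\sigma>0$,
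\begin{equation}\label{t2}
(2k\varphi)(R\sigma)=(6\bar g-2\bar k)(R\sigma)=w\big(e^{-\sigma}+o(1)\big).
\end{equation}
Finally, $G$ is even and decreasing on $[0,\infty)$, so \eqref{philow} gives
\begin{equation}\label{t3}
\varphi(s)\ge we^{-s/R},\qquad s>0.
\end{equation}

\textbf{Step 2: an a priori bound.} Let $T_\e$ be the first time at which $\min(S_1^\e,S_2^\e)=\e\Delta_0$, or $T$ if there is no such time in $[0,T]$. Put $\xi=(X^\e-\bar X)/L$. Near $\bar X$ at most one gap is small at a time, so by \eqref{Gamma},
\[
\dot X^\e=v(X^\e)+\Gamma_1n_1+\Gamma_2n_2+O(\e).
\]
Suppose that $|\xi|\le\Lambda$ on $[0,t]\subset[0,T_\e]$, where $\Lambda$ is fixed. Since $\bar S_i(t')\ge c(t'-t_i)^2$, \eqref{t1} gives
\begin{equation}\label{gauss}
L^{-1}|\Gamma_i(t')|\le CL^{-1/2}\min\big(1,e^{\Lambda-c(t'-t_i)^2/(2L)}\big),\qquad t'\le t.
\end{equation}
The integral of the right side is at most $C(1+\sqrt\Lambda)$. As $\e/L\to0$, Gronwall's inequality gives $|\xi|\le C(1+\sqrt\Lambda)$ for small $\e$, with $C$ independent of $\Lambda$. Taking $\Lambda$ large, we conclude that $\xi$ is bounded on $[0,T_\e]$. On that interval,
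\begin{equation}\label{duh}
\xi(t)=\sum_{i=1}^2\int_0^t\Phi(t,t')n_i\,L^{-1}\Gamma_i(t')\,dt'+o(1).
\end{equation}

\textbf{Step 3: the two passages.} Near $t_i$ use the variables
\[
\tau=\sqrt{a_i/L}\,(t-t_i),\qquad \sigma_i^\e=S_i^\e/L,\qquad \gamma_i=\Gamma_i/\sqrt{a_iL},
\]
and put $b_i=\mu\beta_i$. We set $\gamma_i=0$ outside $[0,T_\e]$. By \eqref{gauss}, $|\gamma_i|\le Ce^{-c\tau^2}$. For bounded $\tau$ and $t\le T_\e$, \eqref{duh} gives
\[
\sigma_i^\e(\tau)=\frac{\tau^2}2+\eta_i^\e+\int_{-\infty}^\tau\gamma_i+o(1),\qquad \eta_1^\e=0,\quad \eta_2^\e=\lambda\int_\R\gamma_1.
\]
Here $W_i=o(1)$. So by \eqref{t1} and \eqref{t2}, $\gamma_i=\pm b_ie^{-\sigma_i^\e}+o(1)$ wherever $\sigma_i^\e$ is bounded away from zero, with the sign $+$ for $i=1$ and $-$ for $i=2$. Let $\eta_i=\lim\eta_i^\e$; for $i=2$ this limit is computed below. By compactness, $\sigma_i^\e$ converges to the solution of
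\[
\sigma_i=\frac{\tau^2}2+\eta_i\pm b_i\int_{-\infty}^\tau e^{-\sigma_i}
\]
for as long as that solution is positive. Differentiating $e^{\sigma_i-\tau^2/2}$ shows that the solution is unique and is given by
\begin{equation}\label{explicit}
e^{\sigma_i(\tau)-\tau^2/2}=e^{\eta_i}\pm b_i\,\mathcal N(\tau).
\end{equation}
No gap reaches $\e\Delta_0$ while $\sigma_i$ is positive, because this requires $\sigma_i^\e=\Delta_0/R\to0$. By Step 2, this cannot happen for large $|\tau|$ either.

For $i=1$, the solution \eqref{explicit} is positive for all $\tau$, and $\int\gamma_1\to\log(1+\sqrt{2\pi}\,b_1)$. Hence $e^{\eta_2}=(1+\sqrt{2\pi}\,b_1)^\lambda$. For $i=2$, we have $\sigma_2(\tau)>0$ exactly when $e^{\eta_2}>e^{-\tau^2/2}+b_2\mathcal N(\tau)$. If $\Theta(\mu)>0$, this holds for all $\tau$. Then $T_\e=T$ and $X^\e\to\bar X$ on $[0,T]$.

\textbf{Step 4: capture.} If $\Theta(\mu)<0$, then $\sigma_2$ has a first zero $\tau_0<b_2$. Choose $\tau_1\in(\tau_0,b_2)$ and $\sigma_0>0$ with $c_1:=b_2e^{-\sigma_0}-\tau_1>0$. Since $\zeta(s)\le Cs$, we can choose $\tau'<\tau_0$ so close to $\tau_0$ that at $\tau'$, for small $\e$,
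\[
\sigma_2^\e<\sigma_0,\qquad z_2^\e/L<\tfrac14c_1(\tau_1-\tau_0).
\]
We claim that $X^\e-\bar X=O(L)$ for $\tau\in[\tau',\tau_1]$, as long as $\sigma_2^\e\le\sigma_0$. This interval lasts a time $O(\sqrt L)$, so the speed bound first gives $X^\e-\bar X=O(\sqrt L)$. By Lemma \ref{lem:pair}, the velocities of $p_2x_2+p_3x_3$ and of the other peakons then differ from their values along $\bar X$ by $O(\sqrt L)$. Also $S_2^\e$ and $\bar S_2$ are $O(L)$. This proves the claim.

It follows that $W_2(X^\e)=\sqrt{a_2L}\,\tau+O(L)$. By \eqref{z} and \eqref{t3},
\[
\frac d{d\tau}\frac{z_2^\e}L\le\tau-b_2e^{-\sigma_0}+o(1)\le-\frac{c_1}2.
\]
So $\sigma_2^\e$ decreases on all of $[\tau',\tau_1]$, and $z_2^\e\le-cL$ at $\tau_1$. There $\zeta(S_2^\e/\e)\le-cR$, and hence $S_2^\e/\e\to0$. By \eqref{philow}, $\varphi\ge\frac12$ on an interval $(0,s_0]$ independent of $\e$. Lemma \ref{lem:capture} gives $S_2^\e(T')\le\e s_0$.
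\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
For fixed $\e$, the number $S_2^\e(T')$ depends continuously on $\rho\in\mathfrak M$. So for $n\ge1$ and $d\in\{0,\bar S_2(T')\}$, the set
\[
\mathcal O_{n,d}=\big\{\rho\in\mathfrak M:\ |S_2^\e(T')-d|<1/n\ \text{ for some }\e<1/n\big\}
\]
is open. Since $\Theta$ takes both signs, Proposition \ref{prop:tail} shows that its closure contains every compactly supported mollifier. So it is dense. By Baire's theorem, the intersection of these sets is a dense $G_\delta$. For $\rho$ in the intersection, both $0$ and $\bar S_2(T')>0$ are limit points of $S_2^\e(T')$ as $\e\to0$.
\end{proof}

\end{document}
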